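# The open mapping theorem is equivalent to the atomic model theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Simpson proved the open mapping theorem for separable Banach spaces in the system RCA₀⁺. Whether it is provable in RCA₀, or even in WKL₀, remained open. We show that it is provable in neither. Over RCA₀ it is equivalent to the atomic model theorem, and this holds already for operators on ℓ₂. We also show that the bounded inverse theorem is strictly weaker. The lower bound adapts Kreuzer's coding by markers that move through an orthonormal basis.

## 1. Introduction

We study the following statement in second-order arithmetic.

> **OMT.** If $T:X\to Y$ is a surjective bounded linear operator between separable Banach spaces, then there is $\delta>0$ such that every $y$ with $\|y\|<\delta$ equals $Tx$ for some $x$ with $\|x\|<1$.

### Previous results

Brown and Simpson [2] proved OMT in RCA₀⁺, a $\Pi^1_1$-conservative extension of RCA₀. They used a strong form of the Baire category theorem, BCT-II, which WKL₀ does not prove. Mytilinaios and Slaman [8] showed that BCT-II is strictly weaker than RCA₀⁺.

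The strength of OMT itself is the first Banach space problem in Simpson's list of open problems [11, §2]: "whether it is provable in RCA₀ or even WKL₀ remains unknown." To my knowledge, no lower bound has been obtained since.

Brattka and Gherardi [1] classified the corresponding computational problem in the Weihrauch lattice. There the operator is assumed to be surjective in the classical sense. This does not decide the present question, because an operator can be surjective on the points of a model without being classically surjective.

### New results

The *atomic model theorem* (AMT) says that every complete atomic theory has an atomic model. Its reverse mathematics was developed by Hirschfeldt, Shore and Slaman [5]. We connect it to OMT through an escape principle.

> **ESC.** If $P(n,m)$ is $\Pi^0_1$, with parameters, and $\forall n\,\exists m\,P(n,m)$, then there is a function $h$ such that $\exists m\le h(n)\,P(n,m)$ holds for infinitely many $n$.

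We say that such an $h$ *escapes* $P$.

**Theorem 1.** *The following are equivalent over* RCA₀:

1. OMT;
2. OMT *for operators from $\ell_2$ to $\ell_2$*;
3. ESC;
4. AMT.

**Corollary 2.**

- (a) OMT *fails in the ω-model* REC *of computable sets and in an ω-model of* WKL₀. *One computable operator on $\ell_2$ witnesses both failures.*
- (b) OMT *does not follow from* WKL₀ *together with the cohesiveness principle and the Erdős–Moser theorem.*
- (c) *Over* RCA₀, OMT *follows from the stable ascending descending sequence principle* SADS, *and hence from Ramsey's theorem for pairs.*
- (d) *Over* RCA₀, OMT *implies neither* WKL₀ *nor* BCT-II.

Part (a) answers the question in [11]. Part (d) shows that OMT is strictly weaker than the Baire category theorem used to prove it.

The *bounded inverse theorem* says that a bijective bounded linear operator between separable Banach spaces has a bounded inverse. Textbooks treat it as another form of OMT. Over RCA₀ the two differ.

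**Theorem 3.** *The bounded inverse theorem holds in* REC. *It is therefore strictly weaker than* OMT *over* RCA₀.

### Method and credit

Kreuzer [7] attaches to the $n$th instance of a $\Pi^0_2$ formula a marker $f(n,s)$, which stops exactly when that instance is false. He gives each marker its own orthogonal block of $\ell_2$ and considers the vectors
$$\sum_{n\le s}2^{-(n+1)/2}e_{n,f(n,s)}.$$
Their weak limit reveals which markers stop.

We use the same markers and blocks in the case where every marker stops. Each basis vector in block $n$ starts with a preimage of norm $2^n$. When the marker leaves that vector, we give it a second preimage of norm $1$. The resulting operator is not open, and Kreuzer's limit vector lies outside its range. However, every vector outside the range yields an escaping function. So the operator is surjective in any model that has no such function.

The connection between atomic models and escaping functions is due to Csima, Hirschfeldt, Knight and Soare [4] and Conidis [3]. The equivalence was known over RCA₀ with $\Sigma^0_2$ induction; see [5] and [9, §1.3]. That extra induction matters for the related principle $\Pi^0_1\mathrm G$, which asks for every requirement in a sequence to be met. Our constructions need to meet only infinitely many requirements, and we carry them out in RCA₀.

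## 2. Conventions

We follow [12, §II.10]. A separable Banach space is coded by a countable $\mathbb Q$-vector space $A$ with a seminorm. A point is a sequence $(a_k)$ in $A$ with $\|a_k-a_l\|\le 2^{-k}$ for $k<l$. A bounded operator is coded by its values on $A$. Surjectivity means $\forall y\,\exists x\,(Tx=y)$.

The conclusion of OMT is equivalent to saying that $T$ maps coded open sets onto coded open sets. Indeed, given $\delta$, the image of $U$ is the union of the balls $B(Ta,\delta r)$, where $B(a,r)$ ranges over the basic balls formally included in a ball of the code of $U$. The converse is immediate.

Write each $\Pi^0_1$ formula in a fixed form $\forall u\,\theta(u)$ with $\theta$ bounded. It is *refuted by stage $t$* if $\neg\theta(u)$ holds for some $u\le t$. This is a decidable condition. We use the following standard facts of RCA₀ [12, §II.3].

- **(F1)** The $\Sigma^0_1$ and $\Pi^0_1$ formulas are closed under bounded quantification and satisfy the least number principle.
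- **(F2)** Given finitely many instances of a $\Pi^0_1$ formula, there is a stage $t$ by which all the false ones are refuted. The assertion that $t$ is such a stage is $\Pi^0_1$.
- **(F3)** A recursion in which each step is a successful $\Sigma^0_1$ search defines a function.

Our pairing function satisfies $\langle l,t\rangle\ge t$. All arguments in Sections 3–5 take place in RCA₀.

## 3. The operator

**Proposition 4.** *Let $P$ be $\Pi^0_1$ with $\forall n\,\exists m\,P(n,m)$. There is an operator $T:\ell_2\to\ell_2$, bounded by $2$ and computable from the parameters of $P$, such that:*

- (i) *the conclusion of* OMT *fails for $T$;*
- (ii) *$T$ is surjective if and only if no function escapes $P$.*

*Proof.* For each $n$, let $\mu_n$ be the least $m$ with $P(n,m)$. This is only notation: we do not assume that $n\mapsto\mu_n$ exists as a function.

Define markers by $f(n,0)=0$ and
$$f(n,s+1)=\begin{cases}f(n,s)+1&\text{if }P(n,f(n,s))\text{ is refuted by stage }s,\\ f(n,s)&\text{otherwise.}\end{cases}$$
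Induction on $s$ gives $f(n,s)\le\mu_n$. By $\Sigma^0_1$ induction, marker $n$ reaches every $m\le\mu_n$. So it leaves position $m$ exactly once if $m<\mu_n$, and never if $m\ge\mu_n$.

Index the standard basis of the target space as $(e_{n,m})$. Split the standard basis of the domain into two families $(u_{n,m})$ and $(v_{n,s})$. Define
$$Tu_{n,m}=2^{-n}e_{n,m},\qquad Tv_{n,s}=\begin{cases}e_{n,f(n,s)}&\text{if }f(n,s+1)>f(n,s),\\0&\text{otherwise.}\end{cases}$$
The nonzero vectors $Tv_{n,s}$ are distinct basis vectors. Hence $T$ is bounded by $1$ on the span of each family, and by $2$ overall.

**Proof of (i).** If $m\ge\mu_n$, no $v_{n,s}$ is sent to $e_{n,m}$. Therefore
$$\langle Tx,e_{n,m}\rangle=2^{-n}\langle x,u_{n,m}\rangle\qquad(m\ge\mu_n).\tag{1}$$
This holds for finitely supported $x$ by definition, and for all $x$ by continuity. Given $\delta>0$, choose $n$ with $2^{n-1}\delta\ge1$. By (1), every preimage of $(\delta/2)e_{n,\mu_n}$ has norm at least $1$.

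**Proof of (ii).** Suppose that $h$ escapes $P$. By (1), a preimage of $\sum_n2^{-n}e_{n,h(n)}$ would have infinitely many coordinates equal to $1$. So $T$ is not surjective.

Conversely, suppose that no function escapes $P$. Let $y=(a_k)$ be a point of the target space. Put $d_0=a_2$ and $d_k=a_{2k+2}-a_{2k}$ for $k\ge1$. These are finitely supported rational vectors, and
$$y=\sum_kd_k,\qquad \|d_k\|\le4^{-k}\quad(k\ge1).$$

Let $h(n)$ be the largest $m$ such that $e_{n,m}$ occurs in one of $d_0,\dots,d_n$, or $0$ if there is none. Since $h$ does not escape $P$, there is $N$ such that $h(n)<\mu_n$ for all $n\ge N$.

For each $k$, choose a preimage of each $e_{n,m}$ occurring in $d_k$ as follows.

- If $n<N+k$, choose $2^nu_{n,m}$.
- If $n\ge N+k$, then $m\le h(n)<\mu_n$. Search for the stage $s$ at which marker $n$ leaves $m$, and choose $v_{n,s}$.

Let $x_k$ be the corresponding linear combination, so that $Tx_k=d_k$. All the searches succeed, so the sequence $(x_k)$ exists.

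For fixed $k$, the chosen preimages are pairwise orthogonal and have norm at most $2^{N+k}$. Hence
$$\|x_k\|\le2^{N+k}\|d_k\|\le2^{N-k}\qquad(k\ge1).$$
Thus $x=\sum_kx_k$ exists, with an explicit rate of convergence, and $Tx=y$. ∎

If ESC fails, Proposition 4 gives a surjective operator on $\ell_2$ that is not open. This proves (2)⇒(3) in Theorem 1. The implication (1)⇒(2) is trivial.

## 4. ESC implies OMT

Assume ESC. Let $T:X\to Y$ be bounded and surjective, and let $A$ and $B$ be the countable spaces coding $X$ and $Y$. Let $(b_i)$ enumerate the elements of $B$ of norm less than $1$, possibly with repetitions. Consider the $\Pi^0_1$ formula
$$\mathrm{Far}(z,r,\varepsilon):\qquad \forall a\in A\ \bigl(\|a\|<r\ \to\ \|z-Ta\|\ge\varepsilon\bigr).$$

**Case 1: there is an integer $r\ge1$ such that $\mathrm{Far}(b_i,r,1/2)$ fails for every $i$.**

Every $y$ with $\|y\|<1$ is within $1/4$ of some $b_i$. So there is $a\in A$ with $\|a\|<r$ and $\|y-Ta\|<3/4$.

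Apply this repeatedly to the rescaled remainder. By (F3), we obtain a sequence $(a_j)$ with $\|a_j\|<r$ and
$$\Bigl\|y-T\sum_{j<k}(3/4)^ja_j\Bigr\|<(3/4)^k\quad\text{for all }k.$$
Then $x=\sum_j(3/4)^ja_j$ satisfies $Tx=y$ and $\|x\|\le4r$. So $\delta=1/(5r)$ works.

**Case 2: for every $r$ there is $i$ with $\mathrm{Far}(b_i,r,1/2)$.**

We contradict surjectivity. For a sequence $\sigma=(i_0,\dots,i_n)$, put
$$z_\sigma=\sum_{j\le n}8^{-j}b_{i_j},\qquad R(\sigma):\ \mathrm{Far}(z_\sigma,\,n,\,8^{-n}/2).$$
Call $L$ *adequate for $n$* if the list $b_0,\dots,b_L$ contains both $b$ and $-b$ for some $b$ satisfying $\mathrm{Far}(b,n8^n,1/2)$. This is a $\Pi^0_1$ condition. By the case hypothesis, every $n$ has an adequate $L$.

**Claim.** *If $L$ is adequate for $n$ and $\rho$ is any sequence of length $j\le n$, then $R(\rho{}^\frown i)$ holds for some $i\le L$.*

Let $b$ witness adequacy, and put $z=z_\rho$, with $z=0$ if $\rho$ is empty. If the claim fails, there are $a_+,a_-\in A$ with
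$$\|a_\pm\|<j,\qquad\|z\pm8^{-j}b-Ta_\pm\|<8^{-j}/2.$$
Then $a=8^j(a_+-a_-)/2$ satisfies $\|a\|<n8^n$ and $\|b-Ta\|<1/2$. This contradicts the choice of $b$ and proves the claim.

Let $P(n,\langle L,t\rangle)$ say that:

- $L$ is adequate for $n$; and
- every false $R(\sigma)$ with $\sigma\in\{0,\dots,L\}^{n+1}$ is refuted by stage $t$.

By (F1) and (F2), $P$ is $\Pi^0_1$ and every $n$ has a witness. Let $h$ escape $P$.

Recursively, let $i_n$ be the least $i$ such that $R(i_0,\dots,i_{n-1},i)$ is not refuted by stage $h(n)$. True statements are never refuted, so the claim shows that each search succeeds. Put
$$y=\sum_n8^{-n}b_{i_n}.$$

Suppose that $y=Tx$. Choose $n>\|x\|$ and $\langle L,t\rangle\le h(n)$ with $P(n,\langle L,t\rangle)$. Let $\sigma=(i_0,\dots,i_n)$. By the claim and the minimality of each $i_j$, all entries of $\sigma$ are at most $L$. Since $R(\sigma)$ is not refuted by stage $h(n)\ge t$, it is true.

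On the other hand, $\|y-z_\sigma\|\le8^{-n}/7$. Approximating $x$, we find $a\in A$ with $\|a\|<n$ and $\|y-Ta\|<8^{-n}/4$. Then $\|z_\sigma-Ta\|<8^{-n}/2$, contradicting $R(\sigma)$.

So Case 2 is impossible. This proves (3)⇒(1). ∎

## 5. ESC is equivalent to AMT

We use the definitions of [5]. Theories are countable and consistent, and a model comes with its elementary diagram. Provability in a complete theory $\Gamma$ is decidable.

A formula $\alpha(\bar x)$ is an *atom* if, for every $\psi(\bar x)$, the theory $\Gamma$ proves exactly one of $\alpha\to\psi$ and $\alpha\to\neg\psi$. This is a $\Pi^0_1$ property. The theory is *atomic* if every formula consistent with it is implied by an atom in the same variables. A model is *atomic* if every tuple satisfies an atom.

It follows directly from the definition that if $\alpha(\bar x,\bar y)$ is an atom, then so is $\exists\bar y\,\alpha(\bar x,\bar y)$.

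### 5.1. ESC implies AMT

Let $\Gamma$ be complete and atomic. Add constants $c_0,c_1,\dots$, and enumerate the sentences of the expanded language as $\chi_0,\chi_1,\dots$. We take $\exists$ as the only primitive quantifier. Below, "consistent" means consistent with $\Gamma$. This is decidable, by existentially quantifying the new constants.

For binary strings $\sigma$, define sentences $\gamma_\sigma$ as follows. Let $\gamma_\emptyset$ be a tautology. For $|\sigma|=n$, put
$$\gamma_{\sigma0}=\gamma_\sigma\wedge\neg\chi_n,\qquad\gamma_{\sigma1}=\gamma_\sigma\wedge\chi_n.$$
If $\chi_n$ is $\exists x\,\psi(x)$, also add the conjunct $\psi(c_i)$ to $\gamma_{\sigma1}$. Here $i\ge n$ is least such that $c_i$ does not occur in $\gamma_\sigma\wedge\chi_n$.

Let $S$ be the tree of those $\sigma$ for which $\gamma_\sigma$ is consistent. The choice of witnesses gives the following, by induction on $l$.

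> $(*)$ Suppose that the new constants of a sentence $\alpha$ are among $c_0,\dots,c_{|\sigma|-1}$ and that $\gamma_\sigma\wedge\alpha$ is consistent. Then for each $l\ge|\sigma|$ there is $\tau\supseteq\sigma$ of length $l$ with $\gamma_\tau\wedge\alpha$ consistent.

Let $D(k,\tau)$ say that $\tau\in S$ and that, for some $j<|\tau|$ with $\tau(j)=1$, the sentence $\chi_j$ is an atom in $k$ variables evaluated at $(c_0,\dots,c_{k-1})$. By (F1), $D$ is $\Pi^0_1$.

**Lemma 5.** *For every $n$ there is $l>n$ such that every $\sigma\in S$ with $|\sigma|\le n$ has an extension $\tau$ of length $l$ satisfying $D(|\sigma|,\tau)$.*

*Proof.* For each such $\sigma$, take a tuple $\bar x_\sigma$ of $|\sigma|$ variables, with different tuples disjoint. Form $\psi_\sigma(\bar x_\sigma)$ from $\gamma_\sigma$ by replacing $c_0,\dots,c_{|\sigma|-1}$ with $\bar x_\sigma$ and existentially quantifying the other new constants.

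Since $\Gamma$ is complete and the tuples are disjoint, $\bigwedge_\sigma\psi_\sigma(\bar x_\sigma)$ is consistent. Choose a single atom $\beta$ implying it. Obtain $\alpha_\sigma(\bar x_\sigma)$ from $\beta$ by existentially quantifying the other tuples. Then $\alpha_\sigma$ is an atom implying $\psi_\sigma$. Hence $\gamma_\sigma\wedge\alpha_\sigma(c_0,\dots,c_{|\sigma|-1})$ is consistent.

The finitely many sentences $\alpha_\sigma(c_0,\dots,c_{|\sigma|-1})$ are computed from $\beta$. Choose $l>n$ greater than all their indices, and apply $(*)$. Consistency forces the resulting $\tau$ to take the value $1$ at the relevant index. ∎

Let $P(n,\langle l,t\rangle)$ say that $l$ is as in Lemma 5 and that every false $D(k,\tau)$ with $k\le n$ and $|\tau|\le l$ is refuted by stage $t$. This is $\Pi^0_1$, and every $n$ has a witness. Let $h$ escape $P$.

We build a path $G=\bigcup_n\sigma_n$ through $S$, with $|\sigma_n|=n$. During the construction we maintain a *target* $(k,\tau)$. At step $n$, do the following.

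1. Keep the current target if there is one, $|\tau|>n$, and $D(k,\tau)$ is not refuted by stage $h(n)$.
2. Otherwise choose a new target $(n,\tau)$. Here $\tau$ is the first proper extension of $\sigma_n$ in $S$, in length-lexicographic order, such that $D(n,\tau)$ is not refuted by stage $h(n)$.
3. Put $\sigma_{n+1}=\tau\restriction(n+1)$.

By Lemma 5, each search succeeds.

Fix $k_0$. The target $(k',\tau')$ held after step $k_0$ is replaced no later than step $|\tau'|$. So at all sufficiently late steps, the first coordinate of the target exceeds $k_0$. Choose such a step $n$ for which $P(n,\langle l,t\rangle)$ holds with some $\langle l,t\rangle\le h(n)$.

Let $(k,\tau)$ be the target after step $n$. It was chosen at step $k\le n$, so minimality gives $|\tau|\le l$. Since $D(k,\tau)$ is not refuted by stage $h(n)\ge t$, it is true. This target is therefore kept until it is reached, and $\tau\subset G$.

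The set $\{\chi_j:G(j)=1\}$ is a complete consistent Henkin extension of $\Gamma$. Its term model exists in RCA₀ [12, §II.8], and every element is named by a constant $c_i$. We have shown that, for arbitrarily large $k$, the tuple $(c_0,\dots,c_{k-1})$ satisfies an atom $\alpha$. Any tuple $(c_{i_1},\dots,c_{i_r})$ with indices below $k$ then satisfies the atom
$$\exists\bar x\,\Bigl(\alpha(\bar x)\wedge\bigwedge_jy_j=x_{i_j}\Bigr).$$
So the model is atomic. ∎

### 5.2. AMT implies ESC

Let $P$ be $\Pi^0_1$ with $\forall n\,\exists m\,P(n,m)$. Define the $\Pi^0_1$ formula
$$Q(a,b):\qquad\exists n\in[a,b]\ \exists m\le b\ P(n,m).$$
It remains true when $a$ decreases or $b$ increases. For each $a$, it holds for all sufficiently large $b$.

**The tree.** Define a binary tree $S$, starting from the empty string. Let $\sigma\in S$ have length $s$.

- If $\sigma$ has no 1s, or an odd number of 1s, put both $\sigma0$ and $\sigma1$ in $S$.
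- Otherwise, let $a<b$ be the positions of its last two 1s. Give $\sigma$ exactly one successor: $\sigma1$ if $Q(a,b)$ is refuted by stage $s$, and $\sigma0$ if not.

Call $\sigma\in S$ *isolating* if it has exactly one extension in $S$ of each greater length. By construction, $\sigma$ is isolating exactly when it has a positive even number of 1s and the last two positions satisfy $Q$. In that case its extensions add only 0s.

For each $n$ there is a finite function $\sigma\mapsto\sigma^*$ assigning an isolating extension to every $\sigma\in S$ of length $n$. To see this, use (F2) to choose $t\ge n$ by which every false $Q(a,b)$ with $a,b<n$ is refuted. Then choose $c>t$ with $Q(t,c)$.

Using $t$, we can decide which strings of length $n$ are isolating. For those, put $\sigma^*=\sigma$. Every other $\sigma$ has an extension with an odd number of 1s, the last at a position $a\le t$:

- if $\sigma$ has no 1s, take $\sigma1$;
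- if it has an odd number of 1s, take $\sigma$ itself;
- otherwise, follow its unique successors until the next 1 appears.

Pad this extension with 0s and put a 1 at position $c$. Since $Q(a,c)$ holds, the resulting string $\sigma^*$ is isolating.

**The theory.** We use the standard theory of a tree; compare [4, 5]. The language has equality and unary predicates $U_0,U_1,\dots$. Let $U_\sigma(x)$ say that the first $|\sigma|$ predicates have the truth values given by $\sigma$. The axioms of $\Gamma$ say that $U_\sigma$ has infinitely many elements if $\sigma\in S$, and none if $\sigma\notin S$.

This theory has quantifier elimination, primitive recursively in $S$. To eliminate $\exists x$ from a conjunction of literals, first simplify any literals $x=x$ and $x\ne x$. If $x$ is equated with another variable, substitute that variable. Otherwise, drop the inequations involving $x$, since every nonempty $U_\sigma$ is infinite. Satisfiability of the remaining conditions on $x$ is decided by one level of $S$.

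The same procedure defines the elementary diagram of the model on $S\times\mathbb N$ in which the predicates of $(\sigma,i)$ follow the leftmost path through $\sigma$. So RCA₀ proves that $\Gamma$ is consistent and complete.

By quantifier elimination, every consistent formula is implied by a consistent formula of the form
$$E(\bar x)\wedge\bigwedge_iU_{\sigma_i}(x_i).$$
Here $E$ specifies all equalities and inequations among the variables, and the $\sigma_i\in S$ have a common length. Replace each $\sigma_i$ by $\sigma_i^*$. The result is consistent and decides every atomic formula, so it is an atom. Hence $\Gamma$ is atomic.

**The escaping function.** By AMT, take an atomic model of $\Gamma$. For each $j$, find an element $d_j$ satisfying $U_{0^j1}$. Let $G_j$ be the path through $S$ given by the predicates true of $d_j$.

By quantifier elimination, an atom in one variable is equivalent to $U_\sigma$ for an isolating $\sigma$. So each $G_j$ has a finite, positive, even number of 1s. The first is at position $j$, and the last two positions satisfy $Q$.

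Define $h(n)$ as follows. Consider all $j,a\le n$ such that $a$ is the position of an odd-numbered 1 of $G_j$ (the first, third, and so on). For each such pair, search for the position of the next 1 of $G_j$. Let $h(n)$ be the largest position found, or $0$ if there are no such pairs. Every search succeeds, so $h$ exists.

Given $j$, let $a<b$ be the positions of the last two 1s of $G_j$. Then $a\ge j$ and $Q(a,b)$ holds. So there are $n\ge a$ and $m\le b$ with $P(n,m)$. By the definition of $h$, we have $m\le b\le h(n)$. Since $n\ge j$ and $j$ was arbitrary, $h$ escapes $P$.

This completes the proof of Theorem 1. ∎

## 6. Proof of Corollary 2

**(a)** Let $(\varphi_e)$ enumerate the partial computable functions. Let $P(n,m)$ say that, for every $e\le n$, if $\varphi_e(n)$ converges then its value is less than $m$. This is $\Pi^0_1$, and every $n$ has a witness. No function bounded by a computable function escapes $P$.

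The operator of Proposition 4 is therefore computable, and it is surjective but not open in every ω-model of RCA₀ whose functions are all computably bounded. One such model is REC. Iterating the hyperimmune-free basis theorem [6] gives such a model of WKL₀.

**(b)** Patey [9] proved that these three principles together do not imply AMT. Apply Theorem 1.

**(c)** Over RCA₀, SADS implies AMT [5]. Apply Theorem 1.

**(d)** The principle $\Pi^0_1\mathrm G$ says that, given uniformly $\Pi^0_1$ dense sets $D_k\subseteq2^{<\mathbb N}$, some $G\in2^{\mathbb N}$ has an initial segment in each $D_k$. By [5], AMT implies neither WKL₀ nor $\Pi^0_1\mathrm G$ over RCA₀. So it suffices to recall why BCT-II implies $\Pi^0_1\mathrm G$.

BCT-II implies that Cantor space is not covered by a sequence of nowhere dense closed sets, each given as the closure of a sequence of points. Let $C_k$ be the closure of the set consisting of $0^\infty$ and all $\sigma0^\infty$ such that $\sigma$ has no initial segment in $D_k$. By (F1), these points can be enumerated uniformly in $k$.

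If $\tau\in D_k$, then $C_k$ misses the cylinder of $\tau1$. So $C_k$ is nowhere dense. Any point outside $C_k$ has an initial segment in $D_k$. A point outside every $C_k$ is therefore as required. ∎

## 7. Proof of Theorem 3

An estimate $\|x\|\le C\|Tx\|$ lets us compute the inverse of a bijection $T$ by searching for approximate preimages. In particular, OMT implies the bounded inverse theorem over RCA₀. By Corollary 2(a), it remains to prove the following statement, for which we argue classically.

**Proposition 6.** *Let $T:X\to Y$ be a computable bounded operator between computable Banach spaces. If $T$ is a bijection between their computable points, then there is $C$ with $\|x\|\le C\|Tx\|$ for all $x$.*

The proof starts as in the First Main Theorem of Pour-El and Richards [10]. We add a priority argument because $T$ may have noncomputable vectors in its kernel.

*Proof.* Assume that $\|T\|\le1$ and that there is no such $C$. By searching and normalizing, we obtain a computable sequence of unit vectors $x_s$ with $\|Tx_s\|\le2^{-s}$.

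We will compute rationals $\lambda_s$ with $|\lambda_s|\le1$. Put
$$w_s=\sum_{i<s}\lambda_ix_i,\qquad y=\sum_i\lambda_iTx_i.$$
Then $y$ is computable, and $\|y-Tw_s\|\le2^{1-s}$.

Enumerate the partial computable sequences $p_e$ in the countable space coding $X$. Let $p_e(j+1)$ converge only after $p_e(j)$ has converged and $\|p_e(j+1)-p_e(j)\|<2^{-j-1}$ has been verified. Each total $p_e$ then names a point $x$ with $\|x-p_e(j)\|\le2^{-j}$. Every computable point has such a name.

Say that $e$ *passes test $j$* if $p_e(j)$ converges and
$$\|Tp_e(j)-Tw_j\|<2^{2-j}.$$
Once $w_j$ is defined, this is a $\Sigma^0_1$ condition. If $p_e$ names a preimage of $y$, then $e$ passes every test. Conversely, if $e$ passes infinitely many tests, then $p_e$ names a preimage of $y$.

**Construction.** Each $e$ has a parameter $t_e$, initially $0$. Write $r_e=8^{-e-t_e}$.

At stage $s$, call $e\le s$ *ready* if there is $j\le s$ such that:

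- $j$ exceeds every test number previously used by $e$;
- $2^{-j}\le r_e/8$; and
- $e$ is verified within $s$ steps to pass test $j$.

If no index is ready, put $\lambda_s=0$. Otherwise the least ready $e$ *acts*, using the least such $j$.

If this is its first action with the present value of $t_e$, choose $\lambda_s=\pm r_e$ so that
$$\|w_s+\lambda_sx_s-p_e(j)\|>r_e/2.\tag{2}$$
One of the two signs gives distance at least $r_e$, so a suitable sign can be found effectively. If $e$ has already acted with the present value of $t_e$, put $\lambda_s=0$. In either case, set $t_{e'}=s+1$ for all $e'>e$.

**Verification.** By surjectivity on computable points, there is a least $e$ such that $p_e$ names a point $x$ with $Tx=y$. Each smaller index passes only finitely many tests, so it acts only finitely often. Hence $t_e$ reaches a final value, and $e$ acts infinitely often.

Let $s_0$ be the first stage at which $e$ acts with this final value. After stage $s_0$, only indices greater than $e$ contribute nonzero coefficients. Each index $e'$ contributes at most one for each value $t$ of its parameter, and that coefficient has absolute value $8^{-e'-t}$. So whenever $e$ acts at a stage $s\ge s_0$,
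$$\sum_{i>s}|\lambda_i|\le\sum_{e'>e}\ \sum_{t>s}8^{-e'-t}=\frac{8^{-e-s}}{49}.\tag{3}$$
These stages form an infinite computable set. Therefore $w=\lim_sw_s$ exists and is computable, and $Tw=y$.

Since $t_e\le s_0$, applying (2) and (3) at stage $s_0$ gives
$$\|w-x\|>\frac{r_e}{2}-\frac{r_e}{8}-\frac{r_e}{49}>0.$$
So $w$ and $x$ are distinct computable preimages of $y$, a contradiction. ∎

Theorem 3 does not decide whether RCA₀ proves the bounded inverse theorem. We leave that separate question open.

## References

1. V. Brattka and G. Gherardi, *Effective choice and boundedness principles in computable analysis*, Bull. Symbolic Logic 17 (2011), 73–117.
2. D. K. Brown and S. G. Simpson, *The Baire category theorem in weak subsystems of second-order arithmetic*, J. Symbolic Logic 58 (1993), 557–578.
3. C. J. Conidis, *Classifying model-theoretic properties*, J. Symbolic Logic 73 (2008), 885–905.
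4. B. F. Csima, D. R. Hirschfeldt, J. F. Knight and R. I. Soare, *Bounding prime models*, J. Symbolic Logic 69 (2004), 1117–1142.
5. D. R. Hirschfeldt, R. A. Shore and T. A. Slaman, *The atomic model theorem and type omitting*, Trans. Amer. Math. Soc. 361 (2009), 5805–5837.
6. C. G. Jockusch and R. I. Soare, *$\Pi^0_1$ classes and degrees of theories*, Trans. Amer. Math. Soc. 173 (1972), 33–56.
7. A. P. Kreuzer, *On the strength of weak compactness*, arXiv:1106.5124 (2011).
8. M. E. Mytilinaios and T. A. Slaman, *On a question of Brown and Simpson*, in *Computability, Enumerability, Unsolvability*, Cambridge University Press, 1996.
9. L. Patey, *Dominating the Erdős–Moser theorem in reverse mathematics*, Ann. Pure Appl. Logic 168 (2017); arXiv:1505.03425.
10. M. B. Pour-El and J. I. Richards, *Computability in Analysis and Physics*, Springer, 1989.
11. S. G. Simpson, *Open problems in reverse mathematics*, 1999, https://sgslogic.net/t20/talks/cta/problems.pdf.
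12. S. G. Simpson, *Subsystems of Second Order Arithmetic*, 2nd ed., Cambridge University Press, 2009.
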